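\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dB}{\partial_{\mathcal B}}
\DeclareMathOperator{\Hess}{Hess}

\title{Precise Arrhenius law for $p$-forms:\\
A short proof with Gaussian Thom forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Le~Peutrec, Nier and Viterbo for the
exponentially small eigenvalues of the Witten Laplacian on $p$-forms.
Barannikov's complex is realized as a subcomplex of the de~Rham complex whose
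generators are Gaussian near their critical points. The formula then follows
from Witten's spectral gap, a Laplace integral and the min-max principle.
\end{abstract}

\section{Introduction and main statement}

\subsection{Presentation}

A particle diffusing in a potential $f$ at a small temperature $h$ leaves a
local minimum only after a time which is exponentially large in $1/h$.
Arrhenius law gives the exponent and the Eyring--Kramers formula gives the
prefactor. Up to a factor $h$, the rates of escape are the small eigenvalues,
in degree $0$, of the Witten Laplacian
\[
\Delta_{f,h}=d_{f,h}^{*}d_{f,h}+d_{f,h}d_{f,h}^{*}\,,\qquad
d_{f,h}=e^{-f/h}(hd)e^{f/h}\,,\qquad
d_{f,h}^{*}=hd^{*}+\mathbf{i}_{\nabla f}\,.
\]
Its restriction $\Delta^{(p)}_{f,h}$ to $p$-forms has one small eigenvalue for
each critical point of index $p$ \cite{Wit}, and these eigenvalues are
exponentially small \cite{HeSj}. Their sharp asymptotics were obtained for
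$p=0$ in \cite{BEGK,BGK,HKN}.

The case of a general $p$ was solved by Le~Peutrec, Nier and Viterbo
\cite{LNV1}, who found that the eigenvalues are governed by Barannikov's
pairing of critical points \cite{Bar}. Their proof uses Witten Laplacians with
boundary conditions on sublevel sets, Agmon estimates, WKB expansions, a
comparison with a locally flat metric, and a theorem on singular values of
matrices with entries of different exponential sizes. The same authors later
developed a far more general theory \cite{LNV2}, by an induction on the number
of critical values which also rests on boundary problems and Agmon estimates.

The proof below needs none of these tools, because no exponentially small
interaction has to be estimated. It has three steps.
\begin{enumerate}
\item Morse theory gives one form $\omega_U$ for each critical point $U$. It is
a local Thom form up to a level slightly above $f(U)$, and
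$d\omega_U=\kappa\,\omega_{U'}$ holds \emph{exactly} when $U$ is paired with
$U'$.
\item An explicit homotopy makes these Thom forms Gaussian and preserves the
relations. The weight $e^{-f/h}$ then makes the part of $\omega_U$ above
$f(U)$ negligible, whatever it is. What remains is the ground state of the
harmonic approximation at $U$.
\item The spectral projector commutes with $d_{f,h}$. It sends these forms to
an almost orthogonal basis of the small eigenspaces in which $d_{f,h}$ is
exactly in normal form. Each nonzero eigenvalue is thus given by a ratio of two
Gaussian integrals.
\end{enumerate}

Several ideas come from earlier work. The normal form is Barannikov's, and its
role in this problem, like that of Stokes' formula, is due to \cite{LNV1}.
Comparing the small eigenspaces with a Morse complex goes back to
\cite{HeSj,BiZh}. Dang and Rivi\`ere \cite{DaRi} obtain exact tunneling
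formulas by applying the spectral projector to a complex of currents, under
transversality and linearization assumptions on the gradient flow; we apply the
same device to a complex of smooth forms. For $p=0$ our quasimodes have an error
function profile across the saddle point, as in \cite{BEGK,BLM}. The homotopy is
that of the Poincar\'e lemma with compact supports \cite{BoTu}, and the last
step is the kind of min-max comparison used in \cite{Dod}. The contribution of
this note is the Gaussian subcomplex of Proposition~\ref{pr.gauss} and the proof
that it yields.

\subsection{Assumptions and result}

\begin{assumption}\label{hyp}
$(M,g)$ is a compact Riemannian manifold of dimension $n$ without boundary, and
$f$ is a smooth Morse function on $M$ with distinct critical values.
\end{assumption}

Forms are real, and homology has real coefficients unless otherwise stated. Let
$U_1,\dots,U_N$ be the critical points, with values $c_1<\dots<c_N$ and indices
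$p_1,\dots,p_N$. The eigenvalues of $\Hess f(U)$ with respect to $g$ are denoted
by $\lambda_1(U)\le\dots\le\lambda_n(U)$. For a small $\varepsilon>0$, set
\[
M_0=\emptyset\,,\qquad M_i=\{f\le c_i+\varepsilon\}\,,\qquad\text{so that }M_N=M\,.
\]
By Morse theory, $H_*(M_i,M_{i-1})$ is a line in degree $p_i$, spanned by the
descending cell $e_i$ of $U_i$. Every sublevel set at a regular value has the
homology of one of the $M_i$, so the definitions of \cite[\S2.2, \S2.3]{LNV1}
can be written as follows.

\begin{definition}\label{de.class}
The point $U_i$ is \emph{lower} if $H_*(M_i,M_{i-1})\to H_*(M,M_{i-1})$ is zero.
The point $U_j$ is \emph{upper} if $H_*(M_j)\to H_*(M_j,M_{j-1})$ is zero. In
that case $\dB U_j=U_i$, where $i<j$ is the largest integer such that
$H_*(M_j,M_{i-1})\to H_*(M_j,M_{j-1})$ is zero. The other critical points are
\emph{homological}.
\end{definition}

We write $\cU^{(p)}$ for the set of critical points of index $p$, and
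$\cU^{(p)}_L$, $\cU^{(p)}_U$, $\cU^{(p)}_H$ for the lower, upper and homological
ones. Proposition~\ref{pr.basis} will reprove that these three sets partition
$\cU^{(p)}$, that $\dB$ is a bijection from $\cU_U^{(p+1)}$ onto $\cU_L^{(p)}$,
and that for $\dB U_j=U_i$ there is a unique number $\kappa(U_j)\neq0$ with
\begin{equation}\label{eq.kappa}
[\partial e_j]=\kappa(U_j)\,[e_i]\qquad\text{in }H_{p_i}(M_{j-1},M_{i-1})\,.
\end{equation}
This is the homological constant of \cite{LNV1}.

\begin{theorem}\label{th.main}
Assume Hypothesis~\ref{hyp}. For $h>0$ small enough and every $p$, the
eigenvalues of $\Delta_{f,h}^{(p)}$ in $[0,h^{3/2})$, counted with multiplicity,
can be labelled $\mu_h(U)$, $U\in\cU^{(p)}$, so that the following holds.
\begin{enumerate}
\item If $U$ is homological, then $\mu_h(U)=0$.
\item If $U\in\cU_L^{(p)}$, $U'\in\cU_U^{(p+1)}$ and $\dB U'=U$, then
$\mu_h(U)=\mu_h(U')$ and
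\begin{multline}\label{eq.main}
\mu_h(U)=\kappa(U')^2\,\frac h\pi\,
\frac{|\lambda_1(U')\cdots\lambda_{p+1}(U')|}{|\lambda_1(U)\cdots\lambda_p(U)|}\,
\frac{|\det\Hess f(U)|^{1/2}}{|\det\Hess f(U')|^{1/2}}\\
\times e^{-2\frac{f(U')-f(U)}{h}}\,\bigl(1+\cO(h)\bigr)\,.
\end{multline}
\end{enumerate}
\end{theorem}

\begin{remark}
This is the main theorem of \cite{LNV1}. It is stated there under two more
assumptions, which we do not use: $M$ is oriented, and the differences
$f(U')-f(\dB U')$ are distinct.

The cell $e_i$ generates $H_{p_i}(M_i,M_{i-1};\mathbb Z)\simeq\mathbb Z$. By
\eqref{eq.kappa}, $\kappa$ is therefore rational, and $\kappa^2$ depends only on
the sublevel sets of $f$, not on $g$ or $h$. These numbers are studied in
\cite{PuTy} under the name of Bruhat numbers. They need not be $\pm1$.
\end{remark}

Besides elementary Morse theory and de~Rham's theorem, the proof uses one
classical result. It comes from the harmonic approximation and contains no
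information on tunneling.

\begin{theorem}[{Spectral gap \cite{Wit,HeSj}; see also
\cite[Chapter~11]{CFKS}}]\label{th.gap}
There is $\gamma>0$ such that, for $h$ small enough, $\Delta^{(p)}_{f,h}$ has at
most $\#\,\cU^{(p)}$ eigenvalues in $[0,\gamma h]$, counted with multiplicity.
\end{theorem}

\section{Barannikov's complex and Thom forms}

\subsection{Sublevel sets and local forms}

All forms are smooth on $M$, and an identity ``on $M_k$'' holds at every point
of $M_k$. Every smooth form on $M_k$ extends to $M$. By de~Rham's theorem and
the five lemma, the dual $H^*(M_j,M_k)$ of $H_*(M_j,M_k)$ is the cohomology of
the forms on $M_j$ which vanish on $M_k$.

Fix $i$ and write $p=p_i$, $\lambda_k=\lambda_k(U_i)$. The Morse lemma, followed
by a linear change of variables, gives coordinates
$y=(y',y'')\in\R^p\times\R^{n-p}$ centered at $U_i$ such that $dy_1,\dots,dy_n$
are orthonormal \emph{at the point $U_i$} and
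\[
f=c_i-\Phi_-+\Phi_+\,,\qquad
\Phi_-=\frac12\sum_{k\le p}|\lambda_k|y_k^2\,,\qquad
\Phi_+=\frac12\sum_{k>p}\lambda_ky_k^2\,.
\]
Put $\Phi=\Phi_-+\Phi_+$ and $dy'=dy_1\wedge\dots\wedge dy_p$. We fix
$\varepsilon$ so small that each chart contains the ellipsoid
$\{\Phi\le4\varepsilon\}$ and the critical values are more than $2\varepsilon$
apart. The cell $e_i$ is the disc $\{y''=0,\ \Phi_-\le\varepsilon\}$, oriented
by $dy'$ and prolonged down to $M_{i-1}$ by the gradient lines issued from its
boundary. It spans $H_*(M_i,M_{i-1})$ by \cite[Theorems~3.1 and~3.2]{Mil}.

Choose $r>0$ such that $\Phi_-<\varepsilon$ on the cube $Q=[-r,r]^p$. Choose
$\zeta\in C_c^\infty((-r,r);[0,1])$ equal to $1$ near $0$, and
$\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,\varepsilon]$ and to $0$ on
$[2\varepsilon,\infty)$. For $h\in(0,1]$ and $k\le p$, consider the probability
densities
\[
\rho_k^h(t)=\frac{\zeta(t)\,e^{-|\lambda_k|t^2/h}}{Z_k}\,,\qquad
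Z_k=\int_\R\zeta(t)\,e^{-|\lambda_k|t^2/h}\,dt
=\Bigl(\frac{\pi h}{|\lambda_k|}\Bigr)^{1/2}\bigl(1+\cO(h)\bigr)\,,
\]
and the local Thom forms
\[
\tau_i^h=\chi(f-c_i)\,\rho_1^h(y_1)\cdots\rho_p^h(y_p)\,dy'\,,\qquad
\tau_i=\tau_i^1\,.
\]
For $p=0$ this means $\tau_i^h=\chi(f-c_i)$ in the chart. On the set
$\{y'\in Q,\ f\le c_i+2\varepsilon\}$ we have $\Phi\le4\varepsilon$ and
$f>c_i-\varepsilon$. Hence $\tau_i^h$ extends by zero to a smooth form on $M$,
and
\[
\tau_i^h=0\ \text{ on }M_{i-1}\,,\qquad d\tau_i^h=0\ \text{ on }M_i\,,\qquad
\int_{e_i}\tau_i^h=1\,.
\]
So the class of $\tau_i$ spans $H^*(M_i,M_{i-1})$. In other words:
\begin{itemize}
\item[$(*)$] If a $q$-form $\beta$ vanishes on $M_{i-1}$ and is closed on $M_i$,
then $\beta=a\tau_i+d\eta$ on $M_i$, where $\eta$ vanishes on $M_{i-1}$,
$a\in\R$, and $a=0$ unless $q=p_i$.
\end{itemize}

\subsection{Classification of critical points}

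Call \emph{extension} of $\tau_i$ a $p_i$-form which equals $\tau_i$ on $M_i$.
Call \emph{primitive} of $\tau_j$ a $(p_j-1)$-form $\alpha$ such that
$d\alpha=\tau_j$ on $M_j$. Transposing the maps of Definition~\ref{de.class}
gives the following.
\begin{itemize}
\item[(L)] $U_i$ is lower if and only if no extension of $\tau_i$ is closed on
$M$.
\item[(U)] $U_j$ is upper if and only if $\tau_j$ has a primitive. Then
$\dB U_j=U_i$ for the largest $i$ such that some primitive vanishes on
$M_{i-1}$.
\end{itemize}
For (L), note that a closed form on $M$ which equals $\tau_i+d\eta$ on $M_i$
becomes a closed extension after $d\eta$ is subtracted. The next statement is
Barannikov's normal form, written with differential forms. Nothing in it depends
on $h$.

\begin{proposition}\label{pr.basis}
No critical point is both upper and lower, $\dB$ is a bijection from
$\cU_U^{(p+1)}$ onto $\cU_L^{(p)}$, and \eqref{eq.kappa} defines a nonzero
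number. Moreover each $\tau_i$ has an extension $\omega_i$ such that
\begin{equation}\label{eq.rel}
d\omega_i=\kappa(U_j)\,\omega_j\quad\text{if }U_i=\dB U_j\,,\qquad\quad
d\omega_i=0\quad\text{if $U_i$ is not lower}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Upper points.} Let $\dB U_j=U_i$, and let $\alpha$ be a primitive of
$\tau_j$ vanishing on $M_{i-1}$. It is closed on $M_{j-1}\supset M_i$. By $(*)$
we may subtract an exact form and assume that $\alpha=a\tau_i$ on $M_i$. The
maximality of $i$ gives $a\ne0$, whence $p_j=p_i+1$. Set
\[
\omega_i=\alpha/a\,,\qquad\omega_j=d\alpha\,,\qquad\kappa=1/a\,.
\]
These forms are extensions of $\tau_i$ and $\tau_j$, with
$d\omega_i=\kappa\omega_j$ and $d\omega_j=0$. In particular $U_j$ is not lower.
The extension $\omega_i$ is closed on $M_{j-1}$. No extension $\beta$ of
$\tau_i$ is closed on $M_j$, since $\alpha-a\beta$ would be a primitive of
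$\tau_j$ vanishing on $M_i$. Thus $U_i$ is lower and $i$ determines $j$, that
is, $\dB$ is injective.

\emph{Lower points.} Let $U_i$ be lower. Choose an extension $\beta$ of $\tau_i$
which is closed on $M_{j-1}$, with $j$ as large as possible; then $i<j\le N$.
By $(*)$, $d\beta=b\tau_j+d\eta$ on $M_j$, with $\eta=0$ on $M_{j-1}$. After
replacing $\beta$ by $\beta-\eta$, we have $d\beta=b\tau_j$ on $M_j$, and the
maximality of $j$ gives $b\neq0$. So $\beta/b$ is a primitive of $\tau_j$
vanishing on $M_{i-1}$. No primitive $\alpha$ vanishes on $M_i$, since
$\beta-b\alpha$ would be an extension of $\tau_i$ closed on $M_j$. Thus
$\dB U_j=U_i$, and $\dB$ is onto.

\emph{Homological points.} By (L) we may take for $\omega_i$ a closed extension.
Every $\omega_i$ has now been defined exactly once.

\emph{The constant.} Let $\dB U_j=U_i$. The map
$H_*(M_j,M_i)\to H_*(M_j,M_{j-1})$ is nonzero, hence onto, so
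$[\partial e_j]=0$ in $H_*(M_{j-1},M_i)$. By the exact sequence of
$(M_{j-1},M_i,M_{i-1})$, we get $[\partial e_j]=k[e_i]$ in
$H_*(M_{j-1},M_{i-1})$ for some $k\in\R$. The form $\omega_i$ is a cocycle of
this pair and $\int_{e_i}\omega_i=1$. Therefore
$k=\int_{\partial e_j}\omega_i=\int_{e_j}d\omega_i=\kappa$.
\end{proof}

\section{Global quasimodes and small eigenvalues}

\subsection{A Gaussian subcomplex}

\begin{proposition}\label{pr.gauss}
For $h\in(0,1]$ there are $p_i$-forms $\omega_i^h$ which satisfy the relations
\eqref{eq.rel}, with the same constants, and such that for some $K>0$
\[
\omega_i^h=\tau_i^h\ \text{ on }M_i\,,\qquad
\|\omega_i^h\|_{C^1(M)}=\cO(h^{-K})\,.
\]
\end{proposition}

\begin{proof}
In the chart of $U_i$, set $R_k(t)=\int_{-\infty}^t(\rho_k^h-\rho_k^1)$. This
function is supported in $[-r,r]$, because both densities have mass $1$. Define
\[
\sigma_i=\chi(f-c_i)\sum_{k=1}^p(-1)^{k-1}R_k(y_k)
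\prod_{l<k}\rho_l^h(y_l)\prod_{k<l\le p}\rho_l^1(y_l)\;
dy_1\wedge\dots\wedge\widehat{dy_k}\wedge\dots\wedge dy_p\,,
\]
with $\sigma_i=0$ if $p=0$. Like $\tau_i^h$, this form extends by zero to $M$
and vanishes on $M_{i-1}$. Its $C^2$ norm is bounded by a power of $1/h$. On
$M_i$ the cut-off $\chi(f-c_i)$ equals $1$, and the differential of the sum
telescopes:
\[
d\sigma_i=\tau_i^h-\tau_i\quad\text{on }M_i\,.
\]
Now put
\[
\omega_i^h=
\begin{cases}
\omega_i+d\sigma_i+\kappa(U_j)\,\sigma_j&\text{if }U_i=\dB U_j\,,\\
\omega_i+d\sigma_i&\text{if $U_i$ is not lower}.
\end{cases}
\]
In the first case $U_j$ is not lower, so
$d\omega_i^h=\kappa(U_j)(\omega_j+d\sigma_j)=\kappa(U_j)\,\omega_j^h$. In the
second case $d\omega_i^h=0$. Since $\sigma_j$ vanishes on $M_{j-1}\supset M_i$,
we have $\omega_i^h=\tau_i^h$ on $M_i$ in both cases. The $C^1$ bound holds
because $\omega_i$ does not depend on $h$.
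\end{proof}

\subsection{Norm and energy of the quasimodes}

With $\|\cdot\|$ the $L^2$ norm, the quasimodes are
\[
u_i=\nu_i^{-1}\,e^{-f/h}\omega_i^h\,,\qquad\nu_i=\|e^{-f/h}\omega_i^h\|\,.
\]

\begin{proposition}\label{pr.quasi}
As $h\to0$, with $p=p_i$,
\begin{gather}
\nu_i^2=(\pi h)^{\frac n2-p}\,
\frac{|\lambda_1(U_i)\cdots\lambda_p(U_i)|}{|\det\Hess f(U_i)|^{1/2}}\;
e^{-2c_i/h}\,\bigl(1+\cO(h)\bigr)\,,\label{eq.norm}\\
\langle u_i,u_k\rangle=\delta_{ik}+\cO(h)\,,\qquad
\langle\Delta_{f,h}u_i,u_i\rangle=\cO(h^2)\,.\label{eq.energy}
\end{gather}
\end{proposition}

\begin{proof}
Fix small disjoint coordinate balls $B_i\subset M_i$, centered at the $U_i$, on
which $\zeta(y_k)=1$ for $k\le p_i$. Let
$G=Z_1\cdots Z_p\,e^{-(f-c_i)/h}\omega_i^h$, so that $u_i=G/\|G\|$. On $M_i$,
the form $G$ equals $\zeta(y_1)\cdots\zeta(y_p)\,e^{-\Phi/h}dy'$ in the chart
and zero elsewhere. Outside $M_i$ we have $f-c_i>\varepsilon$, and $\omega_i^h$
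is polynomially bounded in $C^1$. Hence, for some $\delta>0$,
\begin{equation}\label{eq.G}
G=e^{-\Phi/h}dy'\ \text{ on }B_i\,,\qquad
\|G\|_{C^1(M\setminus B_i)}=\cO(e^{-\delta/h})\,.
\end{equation}
On $B_i$ we have
$|dy'|_g^2\,d\mathrm{vol}_g=(1+\ell(y)+\cO(|y|^2))\,dy$ with $\ell$ linear. The
linear term integrates to zero against $e^{-2\Phi/h}$, so
\[
\|G\|^2=(\pi h)^{n/2}\,|\det\Hess f(U_i)|^{-1/2}\,\bigl(1+\cO(h)\bigr)\,.
\]
With the values of the $Z_k$, this gives \eqref{eq.norm}. Since the balls are
disjoint, \eqref{eq.G} also shows that $\langle u_i,u_k\rangle$ is exponentially
small for $k\ne i$.

On $B_i$ we have $d_{f,h}G=0$, because $\tau_i^h$ is closed there. Since
$f+\Phi=c_i+2\Phi_+$, we also have
\[
d_{f,h}^*G=e^{-\Phi/h}\bigl(h\,d^*dy'+2\,\mathbf i_{\nabla\Phi_+}dy'\bigr)
\quad\text{on }B_i\,.
\]
For $k\le p$, $dy_k(\nabla\Phi_+)=\sum_{l>p}g^{kl}\lambda_ly_l=\cO(|y|^2)$,
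because $g^{kl}(0)=0$ for $k\neq l$. Thus
$|d_{f,h}^*G|\le C(h+|y|^2)e^{-\Phi/h}$ on $B_i$. Integrating, and using
\eqref{eq.G} outside $B_i$, we obtain
\[
\|d_{f,h}G\|^2+\|d_{f,h}^*G\|^2=\cO(h^{2+n/2})=\cO(h^2)\,\|G\|^2\,.\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem~\ref{th.main}}

Let $\Pi=1_{[0,\gamma h]}(\Delta_{f,h})$, let $F^{(p)}$ be its range in degree
$p$, and set $w_i=\Pi u_i$. The spectral theorem and \eqref{eq.energy} give
\[
\|(1-\Pi)u_i\|^2\le(\gamma h)^{-1}\langle\Delta_{f,h}u_i,u_i\rangle=\cO(h)\,.
\]
Since $\Pi$ is an orthogonal projector, it follows that
\begin{equation}\label{eq.gram}
\langle w_i,w_k\rangle
=\langle u_i,u_k\rangle-\langle(1-\Pi)u_i,(1-\Pi)u_k\rangle
=\delta_{ik}+\cO(h)\,.
\end{equation}
The $w_i$ with $p_i=p$ are therefore independent for small $h$. By
Theorem~\ref{th.gap} they form a basis of $F^{(p)}$.

The operators $d_{f,h}$ and $d_{f,h}^*$ commute with $\Delta_{f,h}$, hence with
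$\Pi$. Proposition~\ref{pr.gauss} thus gives the exact relations
\[
d_{f,h}w_i=s_i\,w_j\,,\quad s_i=h\,\kappa(U_j)\,\frac{\nu_j}{\nu_i}\,,
\qquad\text{if }U_i=\dB U_j\,,
\]
and $d_{f,h}w_i=0$ if $U_i$ is not lower, in which case we put $s_i=0$. Distinct
lower points have distinct partners $U_j$. So for
$w=\sum_{p_i=p}x_iw_i\neq0$, the estimate \eqref{eq.gram} in degrees $p$ and
$p+1$ yields
\[
\frac{\|d_{f,h}w\|^2}{\|w\|^2}
=\bigl(1+\cO(h)\bigr)\,\frac{\sum s_i^2x_i^2}{\sum x_i^2}\,,
\qquad\text{uniformly in }x\,.
\]
By the min-max principle, the eigenvalues of $d_{f,h}^*d_{f,h}$ on $F^{(p)}$ and
the numbers $s_i^2$ with $p_i=p$, both arranged in increasing order, agree up to
factors $1+\cO(h)$. The nonzero eigenvalues can therefore be labelled
\[
\mu_h(U_i)=s_i^2\,\bigl(1+\cO(h)\bigr)\,,\qquad U_i\in\cU_L^{(p)}\,.
\]
Inserting \eqref{eq.norm} in $s_i^2=h^2\kappa(U_j)^2\nu_j^2/\nu_i^2$ gives
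\eqref{eq.main}.

Finally, $d_{f,h}^2=0$. Hence the nonzero spectrum of $\Delta_{f,h}$ on
$F^{(p)}$ is the union, with multiplicities, of those of $d_{f,h}^*d_{f,h}$ and
$d_{f,h}d_{f,h}^*$. The second one is the nonzero spectrum of
$d_{f,h}^*d_{f,h}$ on $F^{(p-1)}$, and we label it by
$\mu_h(U')=\mu_h(\dB U')$, $U'\in\cU_U^{(p)}$. The remaining
$\#\,\cU^{(p)}-\#\,\cU_L^{(p)}-\#\,\cU_U^{(p)}=\#\,\cU_H^{(p)}$ eigenvalues on
$F^{(p)}$ are zero, and we label them by the homological points. For small $h$
all these eigenvalues lie in $[0,h^{3/2})$, while the rest of the spectrum lies
above $\gamma h>h^{3/2}$. This proves Theorem~\ref{th.main}.\qed

\begin{thebibliography}{CFKS}

\bibitem[Bar]{Bar} S.~A.~Barannikov.
\newblock The framed Morse complex and its invariants.
\newblock Adv. Soviet Math. 21, pp.~93--115 (1994).

\bibitem[BiZh]{BiZh} J.-M.~Bismut and W.~Zhang.
\newblock Milnor and Ray--Singer metrics on the equivariant determinant of a
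flat vector bundle.
\newblock Geom. Funct. Anal. 4, pp.~136--212 (1994).

\bibitem[BLM]{BLM} J.-F.~Bony, D.~Le~Peutrec, and L.~Michel.
\newblock Eyring--Kramers law for Fokker--Planck type differential operators.
\newblock J. Eur. Math. Soc. 27, pp.~4347--4398 (2025).

\bibitem[BoTu]{BoTu} R.~Bott and L.~Tu.
\newblock \textit{Differential forms in algebraic topology.}
\newblock Graduate Texts in Mathematics 82, Springer (1982).

\bibitem[BEGK]{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein.
\newblock Metastability in reversible diffusion processes I: Sharp asymptotics
for capacities and exit times.
\newblock J. Eur. Math. Soc. 6, pp.~399--424 (2004).

\bibitem[BGK]{BGK} A.~Bovier, V.~Gayrard, and M.~Klein.
\newblock Metastability in reversible diffusion processes II: Precise
asymptotics for small eigenvalues.
\newblock J. Eur. Math. Soc. 7, pp.~69--99 (2005).

\bibitem[CFKS]{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch, and B.~Simon.
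\newblock \textit{Schr\"odinger operators with application to quantum mechanics
and global geometry.}
\newblock Springer (1987).

\bibitem[DaRi]{DaRi} N.~V.~Dang and G.~Rivi\`ere.
\newblock Pollicott--Ruelle spectrum and Witten Laplacians.
\newblock J. Eur. Math. Soc. 23 (2021); arXiv:1709.04265.

\bibitem[Dod]{Dod} J.~Dodziuk.
\newblock Eigenvalues of the Laplacian on forms.
\newblock Proc. Amer. Math. Soc. 85, pp.~437--443 (1982).

\bibitem[HKN]{HKN} B.~Helffer, M.~Klein, and F.~Nier.
\newblock Quantitative analysis of metastability in reversible diffusion
processes via a Witten complex approach.
\newblock Mat. Contemp. 26, pp.~41--85 (2004).

\bibitem[HeSj]{HeSj} B.~Helffer and J.~Sj\"ostrand.
\newblock Puits multiples en m\'ecanique semi-classique IV: \'Etude du complexe
de Witten.
\newblock Comm. Partial Differential Equations 10, pp.~245--340 (1985).

\bibitem[LNV1]{LNV1} D.~Le~Peutrec, F.~Nier, and C.~Viterbo.
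\newblock Precise Arrhenius law for $p$-forms: The Witten Laplacian and
Morse--Barannikov complex.
\newblock Ann. Henri Poincar\'e 14, pp.~567--610 (2013); arXiv:1105.6007.

\bibitem[LNV2]{LNV2} D.~Le~Peutrec, F.~Nier, and C.~Viterbo.
\newblock Bar codes of persistent cohomology and Arrhenius law for $p$-forms.
\newblock arXiv:2002.06949 (2020).

\bibitem[Mil]{Mil} J.~Milnor.
\newblock \textit{Morse theory.}
\newblock Annals of Mathematics Studies 51, Princeton University Press (1963).

\bibitem[PuTy]{PuTy} P.~Pushkar and M.~Tyomkin.
\newblock Enhanced Bruhat decomposition and Morse theory.
\newblock arXiv:2012.05307 (2020).

\bibitem[Wit]{Wit} E.~Witten.
\newblock Supersymmetry and Morse theory.
\newblock J. Differential Geom. 17, pp.~661--692 (1982).

\end{thebibliography}
\end{document}
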